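\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}

\title[Hornich's problem and packing density]{Hornich's problem on blocking light rays\\and the density of sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hornich's problem asks how many non-overlapping unit balls in $\R^n$ are
needed to block every ray from the center of a further unit ball. The known
upper and lower bounds have the form $2^{cn^2}$, with different constants $c$.
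We prove that the answer is $\delta_n^{-n}n^{O(n)}$, where $\delta_n$ is the
optimal sphere packing density. When all rays issuing from the ball must be
blocked, we also find the second term: the logarithm of the minimal number is
$n\log(1/\delta_n)+\frac12n\log n+O(n\log\log n)$. Finally, every convex body
of translative packing density $\delta$ has a packing whose complement contains
no segment longer than $n^{O(1)}/\delta$. This is sharp up to the polynomial
factor.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge2$ and let $K\subset\R^n$ be a convex body. We call $X\subset\R^n$
a \emph{packing set} for $K$ if the translates $x+K$, $x\in X$, have pairwise
disjoint interiors. Write $\delta(K)$ for the largest upper density of such a
packing, and put $\delta_n=\delta(B)$, where $B$ is the closed Euclidean unit
ball. We study how far light can travel in a packing that is designed to stop
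it, first from a fixed source and then from an arbitrary point of space.

\subsection{Main results}
Consider finite packing sets $X$ for $B$ with $0\in X$. A ray is
\emph{blocked} if it meets $x+B$ for some $x\in X\setminus\{0\}$.
The \emph{Hornich number} $H_n$ is the least value of $\#X-1$ for which every
ray starting at $0$ is blocked. The \emph{cloud number} $N_n$ is the least
value for which every ray starting in $B$ is blocked. Thus $H_n\le N_n$.
Our constructions block each ray by the interior of a ball, so the results do
not depend on whether tangent rays count as blocked.
The notation $a\ll b$ stands for $a=O(b)$, and all implied constants are absolute.

\begin{theorem}\label{thm:hornich}
As $n\to\infty$,
\[
 \log H_n=n\log\frac1{\delta_n}+O(n\log n).
\]
\end{theorem}

The main term has order $n^2$. For clouds we can identify the next term as well.

\begin{theorem}\label{thm:cloud}
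For all sufficiently large $n$,
\[
 \frac{\sqrt n}{\delta_n(\log n)^2}\ll N_n^{1/n}
 \ll\frac{\sqrt n\,\log n}{\delta_n}.
\]
In particular,
\[
 \log N_n=n\log\frac1{\delta_n}+\frac12\,n\log n+O(n\log\log n).
\]
\end{theorem}

For a general convex body $K$, measure length in the norm $\|\cdot\|$ whose
unit ball is $K_0=\frac12(K-K)$. Let $\lambda(K)$ be the infimum of those $s$
for which there is a packing set $X$ such that every segment of length $s$
meets $X+\inte K$.

\begin{theorem}\label{thm:segment}
For every convex body $K\subset\R^n$,
\begin{equation}\label{eq:segment-general}
 \frac2n\left(\frac1{\delta(K)}-1\right)\le\lambda(K)
 \ll\frac{n^2}{\delta(K)}\log\frac n{\delta(K)}.
\end{equation}
For the ball and all sufficiently large $n$,
\begin{equation}\label{eq:segment-ball}
 \frac{n^{1/2}}{\delta_n}\ll\lambda(B)\ll\frac{n^{3/2}}{\delta_n}.
\end{equation}
\end{theorem}

A saturated packing gives $\delta(K)\ge\vol(K)/\vol(K-K)$, which is at least
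$4^{-n}$ by the Rogers--Shephard inequality. Hence the logarithm in
\eqref{eq:segment-general} is $O(n)$.

\subsection{Previous work and consequences}
Hornich's question was studied in dimension three by
L.~Fejes T\'oth~\cite{FejesToth}; its history is described in
Zong~\cite[Chapter~12]{ZongBook}. Zong~\cite{Zong1997} obtained an upper bound
in every dimension. Subsequent work of B\'ar\'any--Leader
(see~\cite{ZongBook}), Talata~\cite{Talata}, and
B\"or\"oczky--Tardos~\cite{BT} led to
\begin{equation}\label{eq:known}
 2^{(0.599+o(1))n^2}\le H_n\le N_n\le2^{(1+o(1))n^2}.
\end{equation}
The lower bound combines an estimate for the total size of the shadows with
the Kabatiansky--Levenshtein bound~\cite{KL} on $\delta_n$. The upper bound is
due to B\"or\"oczky--Tardos.

For $n\ge3$, every lattice packing of balls leaves an entire line uncovered;
see the survey~\cite{ZongSurvey}. Henk--Zong~\cite{HenkZong} constructed
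periodic ball packings in which the free segments have bounded length.
B\"or\"oczky--Tardos~\cite{BT} proved that $\lambda(K)$ is at most exponential
in $n$, with $\lambda(B)\le2^{(1+o(1))n}$, and gave an exponential lower bound
for balls.

The lower bounds in Theorem~\ref{thm:hornich} and in
\eqref{eq:segment-general} follow the volume arguments of these earlier works,
and we include the proofs for completeness. Our contributions are the matching
upper bounds, and the finer lower bound that identifies the second term in
Theorem~\ref{thm:cloud}.

Theorems~\ref{thm:hornich} and~\ref{thm:cloud} give
\[
 \frac{\log H_n}{n^2}=\frac{\log N_n}{n^2}+o(1)
 =\frac1n\log\frac1{\delta_n}+o(1).
\]
So the two blocking problems have the same exponent, and it is the sphere
packing exponent. In particular, the upper bound in \eqref{eq:known} is sharp
if and only if $\delta_n=2^{-n+o(n)}$. We do not determine the numerical value
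of this exponent; by Theorem~\ref{thm:hornich}, doing so is equivalent to
finding the exponential rate of decay of $\delta_n$. The second term for $H_n$
also remains open.

Every lower bound on packing density now yields a bound for the blocking
problems. Klartag's estimate~\cite{Klartag} $\delta_n\gg n^22^{-n}$ gives
\[
 N_n^{1/n}\ll\frac{2^n\log n}{n^{3/2}},\qquad
 \lambda(B)\ll\frac{2^n}{\sqrt n}.
\]
For the unit ball $K$ of $\ell_p^n$ with fixed $p>2$,
Elkies--Odlyzko--Rush~\cite{EOR} proved that $\delta(K)\ge2^{-(c_p+o(1))n}$
with $c_p<1$. Hence $\lambda(K)\le2^{(c_p+o(1))n}$. Clouds of general bodies
are bounded in the same way.

\begin{corollary}\label{cor:general}
Define $N(K)$ as $N_n$ was defined, with $K$ in place of $B$. Then
\[
 N(K)^{1/n}\ll\frac{n^2}{\delta(K)}\log\frac n{\delta(K)}.
\]
\end{corollary}

\subsection{Proof strategy and organization}
The natural unit of length for balls is the mean free path of an optimal
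packing,
\begin{equation}\label{eq:ell}
 \ell=\frac{\kappa_n}{\kappa_{n-1}\delta_n}
 \sim\frac1{\delta_n}\sqrt{\frac{2\pi}n},
\end{equation}
where $\kappa_j$ is the volume of the unit ball in $\R^j$. In these terms,
Theorem~\ref{thm:cloud} says that $N_n^{1/n}$ equals $n\ell$ up to logarithmic
factors.

An optimal packing may contain infinite channels, and nothing is known about
its structure in high dimension. For the upper bounds we use it only in pieces
of radius $2n$, which we move independently and join by a hard-core rule.
The rule is a variant of Mat\'ern's thinning~\cite{Matern}. It retains a fixed
proportion of the density and has dependence range $O(n)$, whereas $\ell$ is
exponentially large. For balls we also rotate each piece, and Blichfeldt's
inequality shows that a short segment then rarely meets two balls. As a
result, a segment of length $s$ is free with probability at most $e^{-cs/\ell}$.
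We finish with the Lov\'asz local lemma for segments, and with a two-stage
covering argument in the manner of Rogers~\cite{Rogers} for clouds.

A first-moment count of shadows only shows that light reaches distance
$c\ell$. To reach distance $cn\ell/(\log n)^2$, we fix the direction of the ray
and move its starting point. The shadows then overlap heavily, but each can be
avoided by keeping the starting point in a symmetric slab, provided that this
point is not too close to the origin. \v Sid\'ak's inequality and Gaussian
concentration produce such a point. This combination of tools comes from the
work of Gluskin~\cite{Gluskin} and Giannopoulos~\cite{Giannopoulos} on vector
balancing.

Section~\ref{sec:geometry} contains deterministic estimates for ball packings.
Section~\ref{sec:random} constructs the random packing and bounds its
avoidance probabilities. The upper bounds are proved in
Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

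\section{Geometric estimates for ball packings}\label{sec:geometry}
In all statements about balls, $n$ is sufficiently large and $m=n-1$.
We write $|\cdot|$ for the Euclidean norm.

\subsection{Notation and local density}
We have $1\le\kappa_m/\kappa_n\le\sqrt n$. Together with
$\delta_n\ge2^{-n}$ and Blichfeldt's bound~\cite{Blichfeldt}
$\delta_n\le\frac{n+2}2\,2^{-n/2}$, this gives
\begin{equation}\label{eq:ell-range}
 2^{n/3}\le\ell\le2^n.
\end{equation}
If $X$ is a packing set for $B$ and $Q$ is a box with sides $a_1,\ldots,a_n$,
then
\begin{equation}\label{eq:box}
 \#(X\cap Q)\le\frac{\delta_n}{\kappa_n}\prod_{j=1}^n(a_j+2).
\end{equation}
Indeed, the corresponding balls lie in a box with sides $a_j+2$, and tiling
space by this box produces a periodic packing.

\begin{lemma}\label{lem:sums}
Let $X$ be a packing set for $B$ with $0\in X$. Then
\begin{equation}\label{eq:near-sum}
 \sum_{x\in X,\ 0<|x|\le n^3}|x|^{-m}\le n^82^{-n/2},
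\end{equation}
and, for every $r>0$,
\begin{equation}\label{eq:far-sum}
 \sum_{x\in X,\ n^3<|x|\le r}|x|^{-m}\le11n\delta_nr.
\end{equation}
\end{lemma}
\begin{proof}
Put $\phi(y)=\max\{0,1-|y|^2/2\}$, so that
$\int\phi=\frac2{n+2}2^{n/2}\kappa_n$. We recall the proof of Blichfeldt's
inequality $\sum_{x\in X}\phi(y-x)\le1$. If $x_1,\ldots,x_k$ are the centers
within distance $\sqrt2$ of $y$, and $k\ge1$, then
\[
 2k(k-1)\le\sum_{i<j}|x_i-x_j|^2\le k\sum_i|x_i-y|^2.
\]
Hence $\sum_i\phi(y-x_i)\le k-(k-1)=1$.

Every nonzero $x\in X$ has $|x|\ge2>\sqrt2$, so $|y|^{2-n}$ is harmonic on the
support of $\phi(\cdot-x)$. The mean value property gives
\[
 |x|^{2-n}\int\phi=\int|y|^{2-n}\phi(y-x)\,dy.
\]
Sum this over $0<|x|\le n^3$. By Blichfeldt's inequality, the sum of the right
sides is at most
\[
 \int_{|y|\le n^3+2}|y|^{2-n}\,dy=\tfrac12n\kappa_n(n^3+2)^2.
\]
Since $|x|^{-m}\le|x|^{2-n}$, this proves \eqref{eq:near-sum}.

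For \eqref{eq:far-sum}, partition $\R^n$ into cubes of side $2n$. By
\eqref{eq:box}, each cube $Q$ contains at most $e\delta_n\vol(Q)/\kappa_n$
centers. If $n^3<|x|\le r$ and $y$ lies in the same cube as $x$, then
$|y|\le(1+2n^{-3/2})|x|$. Consequently $|x|^{-m}\le2|y|^{-m}$ and $|y|\le2r$.
The sum in \eqref{eq:far-sum} is therefore at most
\[
 \frac{2e\delta_n}{\kappa_n}\int_{|y|\le2r}|y|^{-m}\,dy=4en\delta_nr.\qedhere
\]
\end{proof}

\subsection{Shadows in a random direction}
Let $u$ be uniform on the unit sphere and let $t>0$. Restrict the law of $tu$
to a hemisphere and project it to the equatorial hyperplane $\R^m$. The
resulting measure has density
\begin{equation}\label{eq:projection}
 \frac1{n\kappa_nt^m\sqrt{1-|y|^2/t^2}}\qquad(|y|<t).
\end{equation}

Write $\pi_u$ for the orthogonal projection onto $u^\perp$. A point $x$ with
$|x|\ge2$ is \emph{near} $u$ if its distance from the ray $\{tu:t\ge0\}$ is at
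most $3/2$. Equivalently, $\langle x,u\rangle>0$ and $|\pi_ux|\le3/2$.
We regard a radial function on $\R^m$ as a function on each $u^\perp$.

\begin{lemma}\label{lem:shadows}
If $|x|\ge2$, then
\begin{equation}\label{eq:one-shadow}
 \PP(x\text{ is near }u)\le\left(\frac3{2|x|}\right)^m.
\end{equation}
Let $X$ be a packing set for $B$ with $0\in X$, and let $X_r(u)$ be the set of
$x\in X$ with $0<|x|\le r$ that are near $u$. For every radial measurable
$F:\R^m\to[0,\infty)$,
\begin{equation}\label{eq:all-shadows}
 \E\sum_{x\in X_r(u)}F(\pi_ux)
 \le\left(\frac{22r}\ell+\frac14\right)\frac1{\kappa_m}\int_{\R^m}F.
\end{equation}
\end{lemma}
\begin{proof}
By rotation invariance we may keep the direction fixed and take $x$ uniform on
the sphere of radius $t=|x|$. For $t\ge2$ and $|y|\le3/2$, the square root in
\eqref{eq:projection} is at least $1/2$. Thus
\[
 \E\bigl[F(\pi_ux)\1_{\{x\text{ is near }u\}}\bigr]
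 \le\frac2{n\kappa_n|x|^m}\int_{|y|\le3/2}F(y)\,dy.
\]
Taking $F=1$ gives \eqref{eq:one-shadow}, since $2\kappa_m\le n\kappa_n$.
Summing over $x$ and applying Lemma~\ref{lem:sums} and \eqref{eq:ell} gives
\eqref{eq:all-shadows}.
\end{proof}

\section{Random packings and avoidance estimates}\label{sec:random}
Let $K$ be any convex body in $\R^n$, $n\ge2$, and write $\delta=\delta(K)$.
A set is a packing set for $K$ precisely when its distinct points are at
distance at least $2$ in the norm $\|\cdot\|$. Place the centroid of $K$ at the
origin. Then $-K\subset nK$, and hence
\[
 K\subset2K_0,\qquad K_0\subset nK.
\]
Put $K^-=(1-1/n)K$. We have $\vol(K^-)\ge\frac14\vol(K)$ and
\begin{equation}\label{eq:margin}
 K^-+\frac1{2n^2}K_0\subset\inte K.
\end{equation}

\subsection{Independent pieces of a dense packing}
Fix a periodic packing set $P$ for $K$ whose packing has density at least
$\delta/2$. Let $\Pi$ be a Poisson process on $\R^n$ of intensity
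$1/\vol((2n+2)K_0)$. Mark each $z\in\Pi$, independently, with a copy $P_z$ of
$P$ translated by a uniform element of a fundamental domain of its period
lattice. When $K=B$, also apply an independent uniform orthogonal map to each
copy. Define
\begin{equation}\label{eq:random-packing}
 \mathcal X=\bigcup_{z\in\Pi}\bigl\{p\in P_z:\ \|p-z\|\le2n,\
 \|p-z'\|>2n+2\text{ for all }z'\in\Pi\setminus\{z\}\bigr\}.
\end{equation}

\begin{lemma}\label{lem:random}
The random set $\mathcal X$ has the following properties.
\begin{enumerate}
\item[(i)] It is a packing set for $K$.
\item[(ii)] Its law is invariant under translations, and under all isometries
when $K=B$.
\item[(iii)] Its intensity $\rho$ satisfies $\rho\vol(K)\ge\delta/20$.
\item[(iv)] For compact $E$, the set $\mathcal X\cap E$ is determined by the
marked points of $\Pi$ in $E+(2n+2)K_0$. In particular, the restrictions of
$\mathcal X$ to compact sets at mutual distances greater than $4n+4$ are
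independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Two points retained from the same copy are at distance at least $2$. If $p$ is
retained from $P_z$ and $p'$ from $P_{z'}$, where $z\ne z'$, then
$\|p-p'\|\ge\|p-z'\|-\|p'-z'\|>2$. This proves (i). Properties (ii) and (iv)
follow from \eqref{eq:random-packing}.

Let $\rho_P\ge\delta/(2\vol(K))$ be the number of points of $P$ per unit
volume. A given translate of $(2n+2)K_0$ contains no Poisson point with
probability $e^{-1}$. Mecke's formula therefore gives
\[
 \E\#(\mathcal X\cap E)
 =\int_{\R^n}\frac{e^{-1}\rho_P\vol(E\cap(z+2nK_0))}{\vol((2n+2)K_0)}\,dz
 =e^{-1}\left(\frac n{n+1}\right)^n\rho_P\vol(E).
\]
Hence $\rho\ge e^{-2}\rho_P$, which proves (iii).
\end{proof}

\subsection{Avoidance probabilities}
Call a segment \emph{free} if it does not meet $\mathcal X+K^-$.

\begin{proposition}\label{prop:avoidance}
Every fixed segment $S$ of length $s$ satisfies
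\begin{equation}\label{eq:avoid-general}
 \PP(S\text{ is free})\le\exp\left(-\frac{\delta s}{800n}\right).
\end{equation}
If $K=B$, $n$ is sufficiently large, and $s\ge10n$, then
\begin{equation}\label{eq:avoid-ball}
 \PP(S\text{ is free})\le\exp\left(-\frac s{2400\,\ell}\right).
\end{equation}
\end{proposition}
\begin{proof}
The sets $x+K^-$, $x\in\mathcal X$, are disjoint. A fixed point $y$ therefore
lies in their union with probability $\rho\vol(K^-)\ge\delta/80$, and this event
depends only on $\mathcal X\cap(y+2K_0)$. Choose at least $s/(10n)$ points on
$S$ with spacing $10n$. Since $10n-4>4n+4$, the corresponding events are
independent, and \eqref{eq:avoid-general} follows.

Now let $K=B$. Let $D\subset\R^m$ be the ball of radius $1-1/n$ about the
origin, put $Z=D\times[0,n]$, and let $W=\#(\mathcal X\cap Z)$. Then
\begin{equation}\label{eq:first-moment}
 \E W=\rho n\kappa_m(1-1/n)^m\ge\frac n{60\,\ell}.
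\end{equation}
We claim that
\begin{equation}\label{eq:second-moment}
 \E[W(W-1)]\le\E W.
\end{equation}

By translation invariance, there is a unique measure $\alpha$ on $\R^n$ such that
\begin{equation}\label{eq:pair-measure}
 \E\sum_{\substack{x,x'\in\mathcal X\\x\ne x'}}f(x,x'-x)
 =\iint f(y,v)\,dy\,\alpha(dv)
\end{equation}
for all measurable $f\ge0$. It is supported on $\{|v|\ge2\}$, and it is
rotation invariant by Lemma~\ref{lem:random}(ii). Put
$\gamma(v)=\vol(Z\cap(Z-v))$, and let $\overline\gamma(t)$ be the average of
$\gamma$ over the sphere of radius $t$. Then $\overline\gamma(t)=0$ for $t>2n$,
and
\[
 \E[W(W-1)]=\int\gamma(v)\,\alpha(dv)=\int\overline\gamma(|v|)\,\alpha(dv).
\]

For $v=(v',v_n)$ we have $\gamma(v)\le n\vol_m(D\cap(D-v'))$. As a function of
$v'$, this upper bound has integral $n\vol_m(D)^2$ and vanishes unless
$|v'|\le2(1-1/n)$. On that set, and for $t\ge2$, the square root in
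\eqref{eq:projection} is at least $n^{-1/2}$. Adding the contributions of the
two hemispheres, we obtain
\[
 \overline\gamma(t)\le\frac{2\sqrt n}{n\kappa_nt^m}\,n\vol_m(D)^2
 \le2\vol(Z)\,t^{-m}\qquad(t\ge2).
\]
Apply \eqref{eq:pair-measure} with $f(y,v)=\1_Z(y)|v|^{-m}\1_{\{|v|\le2n\}}$,
and then apply \eqref{eq:near-sum} to each packing set $\mathcal X-x$. This gives
\[
 \E[W(W-1)]\le2\,\E\sum_{x\in\mathcal X\cap Z}\
 \sum_{\substack{x'\in\mathcal X\\0<|x'-x|\le2n}}|x'-x|^{-m}
 \le2n^82^{-n/2}\,\E W,
\]
which proves \eqref{eq:second-moment}.

By \eqref{eq:first-moment} and \eqref{eq:second-moment},
\[
 \PP(W\ge1)\ge\E W-\tfrac12\E[W(W-1)]\ge\frac n{120\,\ell}.
\]
The same bound holds for every cylinder congruent to $Z$. Place
$\lfloor s/(10n)\rfloor\ge s/(20n)$ such cylinders with their axes in $S$,
leaving gaps of length $9n$. Their counts are independent. If $S$ is free, then
all these cylinders are empty, and \eqref{eq:avoid-ball} follows.
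\end{proof}

\section{Upper bounds}\label{sec:upper}
In this section $A$ denotes a sufficiently large absolute constant.

\subsection{Clouds of balls}
\begin{proposition}\label{prop:cloud-upper}
We have $N_n^{1/n}\ll\ell n\log n$.
\end{proposition}
\begin{proof}
Put
\[
 r_0=A\ell n\log n,\qquad r_1=A\ell n^2.
\]
Choose a $1/(4n)$-net of $B$ and a $1/(4nr_1)$-net of the unit sphere, with at
most $(9n)^n$ and $(9nr_1)^n$ elements, respectively. Let $\mathcal R$ be the
set of pairs $(z,u)$ taken from these two nets. Then
\[
 \#\mathcal R\le(81An^4\ell)^n.
\]
Let $M_j$ count the pairs in $\mathcal R$ for which the segment
$\{z+tu:4\le t\le r_j\}$ is free. By \eqref{eq:avoid-ball} and
\eqref{eq:ell-range},
\[
 \E M_0\le(81An^4\ell)^n\,n^{-An/4800}\le\ell^n,\qquad
 \E M_1\le(81An^42^n)^n\,e^{-An^2/4800}\le\frac14.
\]
Markov's inequality supplies a realization of $\mathcal X$ with $M_0\le4\ell^n$
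and $M_1=0$.

From this realization keep all centers $x$ with $2\le|x|\le r_0+2$. A volume
comparison shows that there are at most $(r_0+3)^n$ of them. For each pair
counted by $M_0$, also keep one center within distance $1-1/n$ of the segment
$\{z+tu:4\le t\le r_1\}$. Such a center exists because $M_1=0$.

A center within distance $1$ of $z+tu$ has norm between $t-2$ and $t+2$.
Hence all retained centers have norm at least $2$, and together with $0$ they
form a packing set. For the same reason, every $(z,u)\in\mathcal R$ has a
retained center $x$ and a time $t\in[4,r_1]$ with $|z+tu-x|\le1-1/n$.

Now consider any ray, with starting point $z'\in B$ and unit direction $u'$.
For the nearest net points $z,u$ and all $0\le t\le r_1$,
\[
 |(z'+tu')-(z+tu)|\le\frac1{4n}+\frac t{4nr_1}\le\frac1{2n}.
\]
The ray therefore meets the interior of a retained ball. We conclude that
$N_n\le(r_0+3)^n+4\ell^n$.
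\end{proof}

\subsection{Segments}
We use the Lov\'asz local lemma in the following form
\cite[Corollary~5.1.2]{AlonSpencer}. Suppose that each of finitely many events
has probability at most $p$ and is mutually independent of all but at most $d$
of the others. If $ep(d+1)\le1$, then with positive probability none of the
events occurs.

\begin{lemma}\label{lem:local}
Let $s\ge10n$, and suppose that every fixed segment of length at least $s-1$ is
free with probability at most $e^{-1}(17n^2s)^{-2n}$. Then $\lambda(K)\le s$.
\end{lemma}
\begin{proof}
Put $\varepsilon=1/(2n^2)$ and let $\mathcal N$ be a maximal
$\varepsilon$-separated subset of $(\R^n,\|\cdot\|)$. Let $\mathcal S$ be the
countable family of segments with endpoints in $\mathcal N$ and length in
$[s-1,s+1]$.

Whether $S\in\mathcal S$ is free is determined by the marked Poisson points in
$S+(2n+4)K_0$. If this neighborhood meets the corresponding neighborhood of
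$S'\in\mathcal S$, then both endpoints of $S'$ lie within distance
$2(s+1)+4n+8\le4s$ of a fixed endpoint of $S$. By volume, a ball of radius $4s$
contains at most $(1+8s/\varepsilon)^n\le(17n^2s)^n$ points of $\mathcal N$.
Thus there are at most $(17n^2s)^{2n}$ such segments $S'$, including $S$ itself.

By the local lemma, each finite subfamily of $\mathcal S$ has a packing set $X$
such that all of its segments meet $X+K^-$. Exhaust $\mathcal S$ by finite
subfamilies. The resulting packing sets are $2$-separated, so a subsequence
converges locally to a packing set $X$. Since $K^-$ is compact, every segment
in $\mathcal S$ meets $X+K^-$.

Given any segment of length $s$, move its endpoints by at most $\varepsilon$ to
points of $\mathcal N$. Each point of the segment moves by at most
$\varepsilon$, and the new segment belongs to $\mathcal S$. By
\eqref{eq:margin}, the original segment meets $X+\inte K$.
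\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:segment}]
For general $K$, take $s=An^2\delta^{-1}\log(n/\delta)$. Then
\[
 \frac{\delta(s-1)}{800n}\ge\frac{An}{1600}\log\frac n\delta,
 \qquad
 1+2n\log(17n^2s)\ll n\left(\log A+\log\frac n\delta\right).
\]
Since $\log(n/\delta)\ge\log2$, the estimate \eqref{eq:avoid-general} verifies
the hypothesis of Lemma~\ref{lem:local} when $A$ is large.

For $K=B$, take $s=An^2\ell$. By \eqref{eq:ell-range},
\[
 \frac{s-1}{2400\,\ell}\ge\frac{An^2}{4800},\qquad
 1+2n\log(17n^2s)\ll n^2+n\log A.
\]
Now \eqref{eq:avoid-ball} verifies the hypothesis, and
$\lambda(B)\ll n^2\ell\ll n^{3/2}/\delta_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Put $s=\lambda(K)+1$, and take a packing set $X$ such that every segment of
length $s$ meets $X+\inte K$. If $z\in K$ and $\|u\|=1$, the segment
$\{z+tu:6\le t\le s+6\}$ meets some $x+\inte K$ with $x\in X$. Since
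$K\subset2K_0$, we have $2\le\|x\|\le s+10$. The centers in this range form a
packing set together with $0$, and their translates block every ray starting
in $K$. The sets $x+K_0$ have disjoint interiors, so there are at most
$(s+11)^n$ such centers. Apply the upper bound in \eqref{eq:segment-general}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Segments}
\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:segment}]
Let $X$ be a packing set such that every segment of length $s$ meets $X+K$.
Fix $u$ with $\|u\|=1$. The translates of $K+[-su,0]$ by $X$ cover $\R^n$.
Counting centers in large cubes gives
\[
 \delta(K)\vol(K+[0,su])\ge\vol(K).
\]
The body $K$ contains a translate of $[0,2u]$, so
$\vol(K+t[0,2u])\le(1+t)^n\vol(K)$ for $t\ge0$. The left side is an affine
function of $t$, and comparison at $t=0$ bounds its slope by $n\vol(K)$.
Hence $\delta(K)(1+ns/2)\ge1$, which is the lower bound in
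\eqref{eq:segment-general}.

For $K=B$, project to $\R^m$ the centers whose last coordinate lies in
$[-1,s+1]$. Every segment $\{y\}\times[0,s]$ is blocked, so the unit balls about
the projected centers cover $\R^m$. By \eqref{eq:box}, this covering has upper
density at most $(s+4)/\ell$. Coxeter--Few--Rogers~\cite{CFR} proved that every
covering of $\R^m$ by unit balls has density at least $(e^{-3/2}+o(1))m$.
Therefore $s\gg n\ell\gg n^{1/2}/\delta_n$.
\end{proof}

\subsection{Escaping overlapping shadows}
We shall use \v Sid\'ak's inequality~\cite{Sidak}: for a centered Gaussian
vector $g$, finitely many vectors $y_i$, and numbers $b_i\ge0$,
\begin{equation}\label{eq:sidak}
 \PP\bigl(|\langle g,y_i\rangle|\le b_i\text{ for all }i\bigr)
 \ge\prod_i\PP\bigl(|\langle g,y_i\rangle|\le b_i\bigr).
\end{equation}
Put
\[
 L=\log m,\qquad \tau=\frac{8L}{m^2},\qquad
 a=\left(1-\frac1L\right)m\tau=\frac{8(L-1)}m.
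\]
Let $g$ be a centered Gaussian vector in $\R^m$ with covariance $\tau I$, and
define the radial function
\[
 p(y)=\PP\bigl(2\langle g,y\rangle>|y|^2-1+a\bigr).
\]

\begin{lemma}\label{lem:escape}
For all sufficiently large $m$,
\begin{equation}\label{eq:p-integral}
 \int_{\R^m}p(y)\,dy\le e^5\kappa_m.
\end{equation}
Moreover, suppose that a finite set $Y\subset\R^m$ satisfies
\begin{equation}\label{eq:escape-hypotheses}
 1-\frac{4L}m\le|y|^2\le\frac94\quad(y\in Y),\qquad
 \sum_{y\in Y}p(y)\le\frac m{32L^2}.
\end{equation}
Then there is $z\in\R^m$ with $|z|\le1/2$ and $|z-y|>1$ for all $y\in Y$.
\end{lemma}
\begin{proof}
Since $-\log(1-t)\le t+t^2$ for $0\le t\le1/2$,
\begin{equation}\label{eq:gaussian-mgf}
 \E e^{m|g|^2/2}=(1-m\tau)^{-m/2}
 \le\exp\left(4L+\frac{32L^2}m\right)\le e^{4L+1}.
\end{equation}
The event defining $p(y)$ can be written as $|y-g|^2<1+|g|^2-a$. By Fubini's
theorem,
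\[
 \int_{\R^m}p=\kappa_m\,\E\bigl(1+|g|^2-a\bigr)^{m/2}
 \le\kappa_me^{-ma/2}\,\E e^{m|g|^2/2}\le e^5\kappa_m.
\]

For $y\in Y$, put $b_y=(|y|^2-1+a)/2$. The hypotheses give
$b_y\ge(2L-4)/m\ge L/m$, while the standard deviation of $\langle g,y\rangle$ is
at most $5\sqrt L/m$. Thus $2p(y)\le1/2$ for large $m$, and
\[
 \PP\bigl(|\langle g,y\rangle|\le b_y\bigr)=1-2p(y)\ge e^{-4p(y)}.
\]
By \eqref{eq:sidak} and \eqref{eq:escape-hypotheses},
\begin{equation}\label{eq:slabs}
 \PP\bigl(|\langle g,y\rangle|\le b_y\text{ for all }y\in Y\bigr)
 \ge e^{-m/(8L^2)}.
\end{equation}

The Chernoff bound $\PP(\chi_m^2\le(1-\eta)m)\le e^{-m\eta^2/4}$ with
$\eta=1/L$, and Markov's inequality applied to \eqref{eq:gaussian-mgf}, give
\[
 \PP(|g|^2\le a)\le e^{-m/(4L^2)},\qquad
 \PP(|g|>1/2)\le e^{-m/8+4L+1}.
\]
For large $m$, the sum of these bounds is smaller than the right side of
\eqref{eq:slabs}. Hence some $z$ satisfies $a<|z|^2\le1/4$ and
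$|\langle z,y\rangle|\le b_y$ for all $y\in Y$. For this point,
\[
 |z-y|^2=|z|^2-2\langle z,y\rangle+|y|^2>a-2b_y+|y|^2=1.\qedhere
\]
\end{proof}

\subsection{Counting distant balls}
\begin{proposition}\label{prop:lower}
We have
\[
 H_n^{1/n}\gg\ell,\qquad N_n^{1/n}\gg\frac{n\ell}{(\log n)^2}.
\]
\end{proposition}
\begin{proof}
Let $X$ be a finite packing set for $B$ with $0\in X$, and let $2\le r\le3^n$.
Suppose that, for at least half of all directions $u$, some $x\in X$ with
$|x|>r$ is near $u$. Then \eqref{eq:one-shadow} gives
\begin{equation}\label{eq:count}
 \#X-1\ge\frac12\left(\frac{2r}3\right)^{n-1}\ge\left(\frac r9\right)^n.
\end{equation}
We verify this supposition for two values of $r$. Both lie in $[2,3^n]$ by
\eqref{eq:ell-range}.

First assume that every ray from $0$ is blocked, and take $r=\ell/88$. Apply
\eqref{eq:all-shadows} to the indicator of the unit ball of $\R^m$. It shows
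that the centers with $0<|x|\le r$ block at most half of the directions. Each
remaining direction is blocked by a center with $|x|>r$, and that center is
near it. Hence \eqref{eq:count} proves the first assertion.

Next assume that every ray starting in $B$ is blocked. Take
$r=cn\ell/(\log n)^2$, with an absolute constant $c>0$ so small that
\[
 \vartheta:=\frac{22r}\ell+\frac14\le\frac m{128e^5L^2}
\]
for all large $n$. Put $Y(u)=\pi_uX_r(u)$, so that $|y|\le3/2$ for all
$y\in Y(u)$. By \eqref{eq:all-shadows} and \eqref{eq:p-integral},
\begin{align*}
 \E\sum_{y\in Y(u)}p(y)&\le e^5\vartheta\le\frac m{128L^2},\\
 \E\#\left\{y\in Y(u):|y|^2<1-\frac{4L}m\right\}
 &\le\vartheta\left(1-\frac{4L}m\right)^{m/2}
 \le\frac\vartheta{m^2}\le\frac14.
\end{align*}
By Markov's inequality, $Y(u)$ satisfies \eqref{eq:escape-hypotheses} for at
least half of the directions $u$.

Fix such a direction, and let $z\in u^\perp$ be given by
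Lemma~\ref{lem:escape}. We claim that no center $x$ with $0<|x|\le r$ blocks
the ray $\{z+tu:t\ge0\}$. Since $|z|\le1/2$, any center that blocks this ray is
near $u$. If it also had $|x|\le r$, then $\pi_ux\in Y(u)$, and the distance
from $x$ to the ray would be at least $|z-\pi_ux|>1$. This proves the claim.

The ray starts in $B$, so it is blocked. The blocking center is therefore near
$u$ and has $|x|>r$. Now \eqref{eq:count} proves the second assertion.
\end{proof}

\begin{proof}[Completion of Theorems~\ref{thm:hornich} and~\ref{thm:cloud}]
Substitute \eqref{eq:ell} in Propositions~\ref{prop:cloud-upper}
and~\ref{prop:lower}. The two bounds on $N_n$ give Theorem~\ref{thm:cloud}.
Since $H_n\le N_n$, we also obtain
\[
 \frac1{\sqrt n\,\delta_n}\ll H_n^{1/n}\ll\frac{\sqrt n\,\log n}{\delta_n}.
\]
Taking logarithms proves Theorem~\ref{thm:hornich}.
\end{proof}

\begin{thebibliography}{99}
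\bibitem{AlonSpencer}
N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{Blichfeldt}
H.~F. Blichfeldt, The minimum value of quadratic forms, and the closest packing
of spheres, \emph{Math. Ann.} \textbf{101} (1929), 605--608.

\bibitem{BT}
K.~B\"or\"oczky, Jr. and G.~Tardos, The longest segment in the complement of a
packing, \emph{Mathematika} \textbf{49} (2002), 45--49.

\bibitem{CFR}
H.~S.~M. Coxeter, L.~Few and C.~A. Rogers, Covering space with equal spheres,
\emph{Mathematika} \textbf{6} (1959), 147--157.

\bibitem{EOR}
N.~D. Elkies, A.~M. Odlyzko and J.~A. Rush, On the packing densities of
superballs and other bodies, \emph{Invent. Math.} \textbf{105} (1991), 613--639.

\bibitem{FejesToth}
L.~Fejes T\'oth, Verdeckung einer Kugel durch Kugeln,
\emph{Publ. Math. Debrecen} \textbf{6} (1959), 234--240.

\bibitem{Giannopoulos}
A.~A. Giannopoulos, On some vector balancing problems,
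\emph{Studia Math.} \textbf{122} (1997), 225--234.

\bibitem{Gluskin}
E.~D. Gluskin, Extremal properties of orthogonal parallelepipeds and their
applications to the geometry of Banach spaces,
\emph{Math. USSR-Sb.} \textbf{64} (1989), 85--96.

\bibitem{HenkZong}
M.~Henk and C.~Zong, Segments in ball packings,
\emph{Mathematika} \textbf{47} (2000), 31--38.

\bibitem{KL}
G.~A. Kabatiansky and V.~I. Levenshtein, Bounds for packings on a sphere and in
space, \emph{Problems Inform. Transmission} \textbf{14} (1978), 1--17.

\bibitem{Klartag}
B.~Klartag, Lattice packing of spheres in high dimensions using a
stochastically evolving ellipsoid, arXiv:2504.05042 (2025).

\bibitem{Matern}
B.~Mat\'ern, \emph{Spatial Variation}, 2nd ed., Lecture Notes in Statistics 36,
Springer, 1986.

\bibitem{Rogers}
C.~A. Rogers, A note on coverings, \emph{Mathematika} \textbf{4} (1957), 1--6.

\bibitem{Sidak}
Z.~\v Sid\'ak, Rectangular confidence regions for the means of multivariate
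normal distributions, \emph{J. Amer. Statist. Assoc.} \textbf{62} (1967), 626--633.

\bibitem{Talata}
I.~Talata, On translational clouds for a convex body,
\emph{Geom. Dedicata} \textbf{80} (2000), 319--329.

\bibitem{Zong1997}
C.~Zong, A problem of blocking light rays,
\emph{Geom. Dedicata} \textbf{67} (1997), 117--128.

\bibitem{ZongBook}
C.~Zong, \emph{Sphere Packings}, Springer, 1999.

\bibitem{ZongSurvey}
C.~Zong, From deep holes to free planes,
\emph{Bull. Amer. Math. Soc.} \textbf{39} (2002), 533--555.
\end{thebibliography}
\end{document}
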